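\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\Jm}{J_{\mathrm m}}
\newcommand{\Jr}{J_{\mathrm r}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Meandering sets are zero-dimensional]{An elementary proof that meandering sets of exponential maps are zero-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 30D05, 54F45}
\keywords{complex exponential, meandering set, radial Julia set, itinerary, zero-dimensional}

\begin{abstract}
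Let $f_a(z)=e^z+a$ have an attracting or parabolic cycle. We give a short proof of Lipham's theorem that the meandering set of $f_a$ is zero-dimensional and homeomorphic to the irrationals. Clopen sets are written down explicitly, by inequalities between itineraries. The proof uses no hairs, endpoints, spiders' webs or topological models of the Julia set.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the maps
$$f_a(z)=e^z+a$$
whose omitted value $a$ lies in the Fatou set $F(f_a)$, or equivalently, which have an attracting or parabolic cycle. Removing the fast escaping points from the Julia set $J(f_a)$ leaves the \textit{meandering set} $\Jm(f_a)$. It contains all non-escaping points of $J(f_a)$, and in particular the \textit{radial Julia set} $\Jr(f_a)$. We give these sets the topology they inherit from the Riemann sphere. Recall that a space is
\begin{itemize}
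\item \textit{totally separated} if its clopen subsets distinguish its points; and
\item \textit{zero-dimensional} if each point has arbitrarily small clopen neighborhoods.
\end{itemize}

Evdoridou and Rempe \cite[Theorem 1.3]{ER} showed that $\Jm(f_a)\cup\{\infty\}$ is totally separated. Lipham \cite[Theorem 8 and Corollary 9]{Lip} then showed that $\Jm(f_a)$ and $\Jm(f_a)\cup\{\infty\}$ are zero-dimensional, and indeed homeomorphic to the space $\mathbb P$ of irrational numbers. His proof, the only one we know of, draws on four earlier results: the description of $J(f_a)$ as a pinched Cantor bouquet \cite{Rem,ARS}; the separation of endpoints by itineraries \cite[Proposition 6.15]{AR}; the fast escape of points on hairs \cite[Proposition 2.4]{ER}; and the separating set of \cite[Theorem 3.1]{ER}, whose construction he repeats with control of the constants.

We prove Lipham's theorem, for all $a\in F(f_a)$, without any of these. The main observation is the following. Let $s_0(z),s_1(z),\ldots$ be the itinerary of $z$, and let $M$ be the maximum modulus function of $f_a$. For $z\in \Jm(f_a)$ and large $r$, the set
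$$\{w\in\Jm(f_a):|s_k(w)-s_k(z)|\le M^k(r)\text{ for all }k\ge0\}$$
is clopen in $\Jm(f_a)$, because near any meandering point all but finitely many of the inequalities hold automatically. It also lies within distance $10r$ of $z$. Pulling such sets back along an orbit gives clopen neighborhoods whose closures shrink to a countable set, and any small circle avoiding that set completes the proof. Besides the standard description of $F(f_a)$, we need only the theorems of Montel and Koebe and, in the parabolic case, the flower theorem.

Several ingredients are borrowed. The partition in Section 3 is the usual one \cite{SZ2,ER}. Locating a point by the growth of its symbol sequence is a familiar technique; see \cite{SZ1} and \cite[Lemma 3.8]{AR}, and see \cite{Lip2} for a topological use of it. The thresholds $M^k(r)$ are those of \cite[Theorem 3.1]{ER}, and the plan of pulling back along an orbit and finishing by compactness is from \cite{Lip}. Lemmas \ref{away} and \ref{countable} give a weak form of the known principle that an itinerary determines at most one slow orbit; compare \cite{SZ2,AR}, and \cite{Sch} for a similar use of itineraries near the postsingular set. The simplification comes from Lemma \ref{clopen}, and from the fact that this weak form is enough.

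\subsection*{Structure of the paper}
Section 2 fixes definitions and Section 3 sets up itineraries. The clopen sets and the countability statement are in Section 4. They are combined in Section 5.

\section{Definitions and standard facts}

Fix $a\in F(f_a)$ for the rest of the paper, and write $f$, $F$, $J$ for $f_a$, $F(f_a)$, $J(f_a)$. For any point $z$ we abbreviate $f^k(z)$ to $z_k$. The open disc with center $z$ and radius $r$ is $D(z,r)$.

\subsection{The sets $A$, $\Jm$ and $\Jr$}
The function $M(t)=\max_{|z|=t}|f(z)|$ is strictly increasing, and $e^t-|a|\le M(t)\le e^t+|a|$. Take any $R>0$ with $M(t)>t$ for all $t\ge R$. The \textit{fast escaping set} is
$$A=\bigcup_{\ell\ge0}\ \bigcap_{n\ge0}\ \{z\in\C:|z_{\ell+n}|\ge M^n(R)\}.$$
It is non-empty, completely invariant and independent of $R$ \cite{BH,RS}. The meandering set is $\Jm=J\setminus A$, so $f(\Jm)\subset\Jm$.

The radial Julia set $\Jr$ consists of those $z\in J$ for which, for infinitely many $n$, a spherical disc of fixed radius about $z_n$ has a univalent pullback along the orbit of $z$. Its points do not escape \cite[Corollary 2.2]{ER}, so $\Jr\subset\Jm$.

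\subsection{The Fatou set}
The set $F$ is the basin of a single attracting or parabolic cycle \cite[Proposition 2.1]{ER}, and the component of $F$ containing $a$ is periodic \cite[Theorem 7]{Ber}. Let $P$ be this cycle if it is parabolic, and let $P=\varnothing$ otherwise.

In the parabolic case choose $q\geq 1$ so that $f^q$ fixes each $\xi\in P$ with multiplier $1$, and write $f^q(\xi+t)=\xi+t(1+bt^\nu+O(t^{\nu+1}))$ with $b\ne0$ and $\nu\geq1$. By the flower theorem \cite[\S10]{Mil}, $J$ approaches $\xi$ only in the repelling directions; that is, $\arg(bt^\nu)\to0$ as $t\to0$ with $\xi+t\in J\setminus\{\xi\}$. Hence
\begin{equation}\label{repel}
|f^q(\zeta)-\xi|\ge|\zeta-\xi|\quad\text{for all $\zeta\in J$ sufficiently close to $\xi$.}
\end{equation}

\section{Geometry of itineraries}

\subsection{An arc in the Fatou set}
The following construction is standard; compare the proof of \cite[Proposition 2.1]{ER}.

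\begin{proposition}\label{arc}
There is an arc $\sigma\subset F$ from $a$ to $\infty$ such that:
\begin{enumerate}
\item the set $\Gamma=\overline{\bigcup_{n\ge0}f^n(\sigma)}$ lies in a horizontal strip, and $\Gamma\cap J=P$;
\item $\log(z-a)$ has a branch $L$ on $\C\setminus\sigma$ with bounded imaginary part.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the component of $F$ containing $a$, and let $p$ be its period. Every component of $f^{-1}(U)$ covers $U\setminus\{a\}$, and so meets the left half-plane that is the preimage of a small disc about $a$. Thus $f^{-1}(U)$ is connected. Take a polygonal arc $\tau\subset f^{-1}(U)$ that starts at $f^{p-1}(a)$ and ends with a horizontal ray to the left. It avoids the singular values $f^j(a)$, $0\le j\le p-2$, of $f^{p-1}$. So it lifts under $f^{p-1}$ to an arc $\sigma\subset F$ starting at $a$, and the arcs $\sigma,f(\sigma),\ldots,f^{p-1}(\sigma)=\tau$ all tend to $\infty$.

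If an arc avoids $a$ and tends to $\infty$ within a horizontal strip, then $\arg(z-a)$ is bounded along it, so each of its lifts under $f$ lies in a horizontal strip. Working backwards from $\tau$, we see that all $p$ arcs lie in horizontal strips. Next, $f^p(\sigma)\cup\{a\}=f(\tau)\cup\{a\}$ is a compact subset of $U$, on which the iterates converge uniformly to the cycle. This proves (1).

Since $\sigma$ has a tangent at $a$ and lies in a strip, $\arg(z-a)$ is also bounded along $\sigma\setminus\{a\}$. So $f^{-1}(\sigma)$ consists of the $2\pi i\mathbb Z$-translates of a curve that runs from $\re z=-\infty$ to $\re z=+\infty$ within a horizontal strip. Let $L$ be any branch of $\log(z-a)$ on the simply connected domain $\C\setminus\sigma$. Its image is connected and misses these curves, which proves (2).
\end{proof}

Note that $f(\Gamma)\subset\Gamma$. Fix $\delta$ with $|\im L|\le\delta$.

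\subsection{Itineraries}
The inverse branches of $f$ on $\C\setminus\sigma$ are $L_m=L+2\pi im$, $m\in\mathbb Z$. The \textit{itinerary} of $z\in J$ is the sequence of integers $s_k(z)$, $k\geq 0$, defined by
$$z_k=L(z_{k+1})+2\pi i\,s_k(z).$$
Each $s_k$ is continuous, hence locally constant on $J$, and $s_k(z_n)=s_{n+k}(z)$. Taking real and imaginary parts gives
\begin{equation}\label{parts}
\re z_k=\log|z_{k+1}-a|\qquad\text{and}\qquad|\im z_k-2\pi s_k(z)|\le\delta.
\end{equation}
Every $L_m$ maps each of the sets $J$ and $\C\setminus\Gamma$ into itself. Therefore
$$g_{z,n}=L_{s_0(z)}\circ\cdots\circ L_{s_{n-1}(z)}$$
is a branch of $f^{-n}$ that is continuous on $J$ and univalent on $\C\setminus\Gamma$. If the itineraries of $w\in J$ and $z$ agree in their first $n$ entries, then $g_{z,n}(w_n)=w$.

\section{Key lemmas}

Put $\eta=\dist(a,J)>0$. Increase $R$ so that
\begin{equation}\label{R}
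t\ge2\delta\quad\text{and}\quad\log\bigl(1+10M(t)/\eta\bigr)\le2t\qquad\text{for all }t\ge R.
\end{equation}
For $z\in\Jm$ and $r\ge R$ define
$$V(z,r)=\{w\in\Jm:|s_k(w)-s_k(z)|\le M^k(r)\text{ for all }k\ge0\}.$$

\begin{lemma}\label{clopen}
The set $V(z,r)$ is clopen in $\Jm$, and $|w-z|\le10r$ for all $w\in V(z,r)$. If $|z|<r$, then $V(z,r)\supset\Jm\cap D(0,r)$.
\end{lemma}

\begin{proof}
Write $r_k=M^k(r)$. By the maximum principle and \eqref{parts}, for $w\in J$,
\begin{equation}\label{persist}
|w_N|<r_N\quad\Longrightarrow\quad|w_k|<r_k\ \text{ and }\ |s_k(w)|\le r_k/2\ \text{ for all }k\ge N.
\end{equation}
The case $N=0$ gives the last assertion.

Let $w\in\Jm$. Since $z,w\notin A$, by \eqref{persist} there is $N$ with $|z_N|<r_N$ and $|w_N|<r_N$. Every $w'\in\Jm$ near $w$ also has $|w'_N|<r_N$, and so satisfies the inequalities defining $V(z,r)$ for all $k\ge N$. The finitely many remaining ones involve only locally constant functions. Thus membership in $V(z,r)$ is constant near $w$, and $V(z,r)$ is clopen.

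Now let $w\in V(z,r)$. We show by downward induction that $d_k:=|w_k-z_k|\le10r_k$ for all $k\geq0$. For $k\ge N$ this follows from \eqref{persist}. If $d_{k+1}\le10r_{k+1}=10M(r_k)$, then \eqref{parts} and \eqref{R} give
\begin{align*}
|\re(w_k-z_k)|&=\left|\log\frac{|w_{k+1}-a|}{|z_{k+1}-a|}\right|\le\log\Bigl(1+\frac{d_{k+1}}{\eta}\Bigr)\le2r_k,\\
|\im(w_k-z_k)|&\le2\pi r_k+2\delta\le(2\pi+1)r_k.
\end{align*}
Hence $d_k\le(2\pi+3)r_k\le10r_k$.
\end{proof}

The other two lemmas concern, for a given $z\in\Jm$, the set
$$Q(z)=\{w\in J:s_k(w)=s_k(z)\text{ and }|w_k-z_k|\le10R\text{ for all }k\ge0\}.$$

\begin{lemma}\label{away}
Let $K\subset Q(z)$ be a non-empty compact set whose images $K_n=f^n(K)$, $n\geq 0$, are all disjoint from $P$. Then $\dist(K_n,\Gamma)$ does not tend to $0$.
\end{lemma}

\begin{proof}
Suppose that it does. Since $\Gamma$ lies in a horizontal strip, \eqref{parts} shows that the itinerary of $z$ is bounded. So for large $r$ the whole orbit of $z$ lies in $V(z,r)$. By Lemma \ref{clopen}, the sets $K_n$ then lie in a single compact subset of $J$. As $\Gamma\cap J=P$, we conclude that $P\ne\varnothing$ and that the positive numbers $\Delta_n=\dist(K_n,P)$ tend to $0$. (This settles the attracting case.)

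We have $s_q=s_0$ on $P$, hence on a neighborhood of $P$ in $J$. For all large $n$ the set $K_n$ meets this neighborhood, so $s_{n+q}(z)=s_n(z)$. Now let $n$ be large, and choose $\zeta\in K_n$ and $\xi\in P$ with $|\zeta_q-\xi|=\Delta_{n+q}$. The itineraries of $\zeta$ and $\zeta_q$ are equal, and their first $q$ entries are those of $\xi$ because $\zeta_q$ is close to $\xi$. Thus $\zeta=g_{\xi,q}(\zeta_q)$. Since $g_{\xi,q}$ is continuous and fixes $\xi$, and $P$ is finite, $\zeta$ is close to $\xi$ as well. By \eqref{repel},
$$\Delta_n\le|\zeta-\xi|\le|\zeta_q-\xi|=\Delta_{n+q}$$
for all large $n$. This contradicts $0<\Delta_n\to0$.
\end{proof}

\begin{lemma}\label{countable}
The set $Q(z)$ is countable.
\end{lemma}

\begin{proof}
Suppose not. After we delete the countably many iterated preimages of $P$, the remainder of $Q(z)$ still contains an infinite compact set $K$, namely a convergent sequence together with its limit. By Lemma \ref{away} there is $\varepsilon>0$ such that $\dist(K_n,\Gamma)>2\varepsilon$ for infinitely many $n$. Each $K_n$ has diameter at most $20R$, so it can be covered by $m$ sets of diameter less than $\varepsilon$, with $m$ independent of $n$. Among any $m+1$ points of $K$ there are therefore two, $u\ne v$, such that
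$$|u_n-v_n|<\varepsilon\quad\text{and}\quad D(u_n,2\varepsilon)\cap\Gamma=\varnothing\qquad\text{for infinitely many }n.$$
For such $n$ the map $h(t)=g_{z,n}(u_n+2\varepsilon t)$ is univalent on $D(0,1)$, with $h(0)=u$ and $v\in h(D(0,\frac12))$. Koebe's growth theorem gives $|u-v|\le2|h'(0)|$, so by the one-quarter theorem the image of $h$ contains the disc $B=D(u,|u-v|/8)$. Hence $f^n(B)$ misses $\Gamma$ for infinitely many $n$, and so for all $n$, since $f(\Gamma)\subset\Gamma$. By Montel's theorem $u\in F$, a contradiction.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
If $a\in F(f_a)$, then $\Jm$ and $\Jm\cup\{\infty\}$ are zero-dimensional.
\end{theorem}

\begin{proof}
Let $z\in\Jm$. By Lemma \ref{countable} there are arbitrarily small discs $D$ centered at $z$ with $\partial D\cap Q(z)=\varnothing$; fix one. By Lemma \ref{clopen}, the sets
$$W_n=\{w\in\Jm:s_k(w)=s_k(z)\text{ and }w_k\in V(z_k,R)\text{ for }0\le k\le n\}$$
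are clopen neighborhoods of $z$ in $\Jm$, and their closures in $\C$ form a decreasing sequence of compact sets with intersection contained in $Q(z)$. So $\overline{W_n}\cap\partial D=\varnothing$ for some $n$. Then $W_n\cap D$ is a clopen neighborhood of $z$ in $\Jm$ that is contained in $D$.

Bounded clopen subsets of $\Jm$ remain clopen in $\Jm\cup\{\infty\}$. By Lemma \ref{clopen} again, the complements of the sets $V(z,r)$, for large $r$, form a clopen neighborhood basis at $\infty$.
\end{proof}

\begin{remark}
Lemmas \ref{away} and \ref{countable} are included to keep the proof independent of \cite[Theorem 1.3]{ER}. Granting that theorem, Lemma \ref{clopen} alone suffices. Indeed, $M(t+10R)\ge M(t)+10R$ for large $t$, so an orbit that stays within $10R$ of a fast escaping orbit is fast escaping. Thus $Q(z)$ is a compact subset of the totally separated space $\Jm$, and hence zero-dimensional. This again provides arbitrarily small open sets $D\ni z$ with $\partial D\cap Q(z)=\varnothing$.
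\end{remark}

The topological type now follows as in \cite{Lip} from the theorem of Alexandrov and Urysohn \cite[Theorem 7.7]{Kec}: a non-empty zero-dimensional Polish space in which all compact sets have empty interior is homeomorphic to $\mathbb P$.

\begin{corollary}
If $a\in F(f_a)$, then $\Jm$ and $\Jm\cup\{\infty\}$ are homeomorphic to $\mathbb P$.
\end{corollary}

\begin{proof}
Let $X$ be either space, and let $\widehat J=J\cup\{\infty\}$, the closure of $J$ in the sphere. By its definition $A$ is $\sigma$-compact, so $X$ is a $G_\delta$-subset of $\widehat J$ and is Polish. It is dense in $\widehat J$, since it contains the repelling periodic points. Orbits in $F$ are bounded, so $A\subset J$. Being infinite and completely invariant, $A$ is also dense in $\widehat J$, by Montel's theorem. A compact subset of $X$ with non-empty interior in $X$ would contain a non-empty open subset of $\widehat J$, and hence a point of $A$. So there is no such subset, and Theorem \ref{main} completes the proof.
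\end{proof}

\begin{corollary}
If $a\in F(f_a)$, then $\Jr$ and $\Jr\cup\{\infty\}$ are zero-dimensional.
\end{corollary}

\begin{proof}
Both are subspaces of $\Jm\cup\{\infty\}$.
\end{proof}

The corresponding results for Fatou's function $z\mapsto z+1+e^{-z}$ are deduced in \cite[Section 6]{Lip} from the case $a=-2$. That deduction is unchanged, and we do not repeat it.

\begin{thebibliography}{99}

\bibitem{AR} N. Alhabib and L. Rempe-Gillen, \textit{Escaping endpoints explode}, Comput. Methods Funct. Theory 17 (2017), 65--100.

\bibitem{ARS} M. Alhamed, L. Rempe and D. Sixsmith, \textit{Geometrically finite transcendental entire functions}, J. London Math. Soc. 106 (2022); arXiv:2003.08884.

\bibitem{Ber} W. Bergweiler, \textit{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem{BH} W. Bergweiler and A. Hinkkanen, \textit{On semiconjugation of entire functions}, Math. Proc. Cambridge Philos. Soc. 126 (1999), 565--574.

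\bibitem{ER} V. Evdoridou and L. Rempe-Gillen, \textit{Non-escaping endpoints do not explode}, Bull. London Math. Soc. 50 (2018), 916--932.

\bibitem{Kec} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Lip} D. S. Lipham, \textit{The topological dimension of radial Julia sets}, Comput. Methods Funct. Theory 22 (2022), 367--377; arXiv:2002.00853.

\bibitem{Lip2} D. S. Lipham, \textit{Exponential iteration and Borel sets}, arXiv:2010.13876.

\bibitem{Mil} J. Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Rem} L. Rempe, \textit{Topological dynamics of exponential maps on their escaping sets}, Ergodic Theory Dynam. Systems 26 (2006), 1939--1975.

\bibitem{RS} P. J. Rippon and G. M. Stallard, \textit{Fast escaping points of entire functions}, Proc. London Math. Soc. 105 (2012), 787--820.

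\bibitem{Sch} D. Schleicher, \textit{The dynamical fine structure of iterated cosine maps and a dimension paradox}, Duke Math. J. 136 (2007), 343--356.

\bibitem{SZ1} D. Schleicher and J. Zimmer, \textit{Escaping points of exponential maps}, J. London Math. Soc. 67 (2003), 380--400.

\bibitem{SZ2} D. Schleicher and J. Zimmer, \textit{Periodic points and dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 327--354.

\end{thebibliography}

\end{document}
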